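\documentclass[a4paper,12pt]{amsart}

\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{corr}[thm]{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Deg}{\mathrm{Deg}}
\newcommand{\Conn}{\mathrm{Conn}}
\newcommand{\Ham}{\mathrm{Ham}}
\DeclareMathOperator{\TC}{TC}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title{Sharp bounds on intersecting families of graphs with a minimum degree condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A family of graphs on $[n]$ is $\Deg_k$-intersecting if the common edges of any two members form a graph of minimum degree at least $k$. Let $\mu_n(\Deg_k)$ be the largest proportion of all graphs that such a family can contain. Berger, Berkowitz, Devlin, Doppelt, Durham, Murthy and Vemuri asked for the value of this quantity. For $k=o(\sqrt n)$, a theorem of Riordan and Selby and Shearer's inequality give
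\[(0.6102\ldots-o(1))^n\leq\mu_n(\Deg_k)\leq(0.7071\ldots)^n,\]
and the upper bound is attained when $k=1$ and $n$ is even. We prove that
\[\mu_n(\Deg_k)=(0.6102\ldots+o(1))^n\]
if $k=o(\sqrt n)$ tends to infinity, however slowly. More generally, we find the asymptotics of $\log\mu_n(\Deg_k)$ whenever $n>k\to\infty$. We also treat intersections that are $k$-connected, or that contain $k$ edge-disjoint Hamiltonian cycles. The main step is a sharp form of Shearer's inequality for conditions on the stars of a graph that survive the removal of a few edges.
\end{abstract}

\maketitle

\section{Introduction}

Many problems in extremal combinatorics ask how many objects can be chosen so that any two of them overlap in a prescribed way. For graphs such questions go back to Simonovits and S\'os, and they were posed in general by Chung, Graham, Frankl and Shearer~\cite{CGFS}. Most of the work concerns intersections that contain a given subgraph, see \cite{EFF,FH,Gillott}. Here we study conditions that involve every vertex.

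\begin{defi}
Let $\cP$ be a graph property. A family $\cF$ of graphs on $[n]$ is $\cP$-intersecting if $G\cap G'$ has $\cP$ for all $G,G'\in\cF$. Its measure is $\mu(\cF):=|\cF|/2^{\binom n2}$, and $\mu_n(\cP)$ is the largest measure of a $\cP$-intersecting family. We write $\Deg_k$, $\Conn_k$ and $\Ham_k$ for the properties of having minimum degree at least $k$, being $k$-connected, and containing $k$ edge-disjoint Hamiltonian cycles.
\end{defi}

For $k=1$ all three quantities are understood. Call the set of edges of $K_n$ at a vertex the \emph{star} of that vertex. Shearer's inequality~\cite{CGFS} says that if the projection of $\cF$ to each star has measure at most $\alpha$, then
\begin{equation}\label{eq:shearer}
\mu(\cF)\leq\alpha^{n/2}.
\end{equation}
An intersecting family of sets has measure at most $1/2$, so $\mu_n(\Deg_1)\leq2^{-n/2}$. This is an exercise in \cite{AS}. For even $n$, the graphs containing a fixed perfect matching attain the bound. Fixing one graph is also optimal for the other two properties.

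\begin{thm}[Berger et al.~\cite{Berger}]\label{thm:berger}
We have $\mu_n(\Conn_1)=2^{-(n-1)}$.
\end{thm}

\begin{thm}[Leader--Ran\dj elovi\'c--Tan~\cite{LRT}]\label{thm:LRT}
For $n\geq3$, we have $\mu_n(\Ham_1)=2^{-n}$.
\end{thm}

The problem of determining $\mu_n(\Deg_k)$ for general $k$ was raised in \cite{Berger}, and we know of no later work on it. Fixing one graph gives measure at most $2^{-kn/2}$. A better construction for $k\geq2$ and large $n$ is the family $\cM_{n,k}$ of all graphs with minimum degree at least $(n-1+k)/2$, which is $\Deg_k$-intersecting by the pigeonhole principle. Its measure was estimated by Riordan and Selby~\cite{RS}, and for $k=o(\sqrt n)$ their result and \eqref{eq:shearer} give
\begin{equation}\label{eq:old}
(0.6102\ldots-o(1))^n\leq\mu_n(\Deg_k)\leq2^{-n/2}=(0.7071\ldots)^n.
\end{equation}
In this range the projections of $\cM_{n,k}$ to the stars have measure $1/2-o(1)$, so \eqref{eq:shearer} cannot improve the base on the right.

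We show that the base on the left is the correct one as $k$ grows. Let $\Phi$ be the standard normal distribution function, and put
\[c(\kappa):=\max_{\beta\geq0}\,e^{-\beta^2/2}\,\Phi(\beta-\kappa),\qquad
\psi(y):=\frac{1+y}2\log(1+y)+\frac{1-y}2\log(1-y).\]
Logarithms are natural. The function $c:\mathbb R\to(0,1)$ is continuous, and $c(0)=0.6102\ldots$

\begin{thm}\label{thm:main}
Let $(n,k)$ run through a sequence of pairs with $n>k\to\infty$. If $k/\sqrt n\to\kappa<\infty$, then
\[\mu_n(\Deg_k)=(c(\kappa)+o(1))^n.\]
If $k/\sqrt n\to\infty$, then
\[\log\mu_n(\Deg_k)=-(1+o(1))\binom n2\psi\Bigl(\frac kn\Bigr).\]
In both cases the lower bound is given by $\cM_{n,k}$.
\end{thm}

Placing two families on disjoint vertex sets shows that $\mu_n(\Deg_k)$ is supermultiplicative in $n$. Hence $c_k:=\lim_n\mu_n(\Deg_k)^{1/n}$ exists for each $k$. Letting $n$ grow fast enough with $k$ in Theorem~\ref{thm:main}, we obtain the following.

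\begin{corr}\label{corr:fixed}
We have $2^{-1/2}=c_1\geq c_2\geq\cdots$ and $\lim_{k\to\infty}c_k=c(0)=0.6102\ldots$
\end{corr}

We do not determine $c_k$ for an individual $k\geq2$. The substance of Theorem~\ref{thm:main} is the upper bound for finite $\kappa$; the other parts follow quickly from known results. We deduce that bound from the next theorem, which does not mention intersections. It replaces the base $\sqrt{\Phi(-\kappa)}$ supplied by \eqref{eq:shearer} with $c(\kappa)$, provided that the projections stay small when a bounded number of edges are ignored.

\begin{thm}\label{thm:stars}
For every $\kappa\in\mathbb R$ and $\eps>0$ there is an integer $\ell$ with the following property. Let $\cF$ be a family of graphs on $[n]$. Assume that whenever at most $\ell$ edges are removed from a star, the projection of $\cF$ to the remaining edges of that star has measure at most $\Phi(-\kappa)$. Then
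\[\mu(\cF)\leq(c(\kappa)+\eps)^n.\]
\end{thm}

The idea of the proof is as follows. The entropy lost on a star has two sources: the biases of single edges, and the correlations among edges. Shearer's inequality halves both, because each edge lies in two stars. But two stars share only one edge, so one may hope that the correlations need not be halved. This is false for general distributions. We show that every family carries a distribution of almost maximal entropy for which it is almost true, once a few edges are ignored.

Theorems~\ref{thm:berger} and \ref{thm:LRT} also have counterparts for larger $k$, where fixing one graph would give measure $2^{-\Theta(kn)}$.

\begin{thm}\label{thm:conn}
If $1\leq k=o(\sqrt n)$, then $\mu_n(\Conn_k)=2^{-n+o(n)}$.
\end{thm}

\begin{thm}\label{thm:ham}
Uniformly for $1\leq k\leq(n-1)/2$, we have $\mu_n(\Ham_k)=2^{-\Theta(n+k^2)}$.
\end{thm}

In Section~\ref{sec:lower} we estimate the measure of $\cM_{n,k}$. In Section~\ref{sec:upper} we derive Theorem~\ref{thm:stars} and the upper bound of Theorem~\ref{thm:main} from three lemmas. The central one is proved in Section~\ref{sec:correlations}, and a routine one in Appendix~\ref{app:local}. Section~\ref{sec:other} contains the proofs of Theorems~\ref{thm:conn} and \ref{thm:ham}, and Section~\ref{sec:remarks} discusses what remains open.

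\section{The lower bound of Theorem~\ref{thm:main}}\label{sec:lower}

Let $E$ be the edge set of $K_n$, and let $N:=\binom n2$. We identify a graph with the vector $x\in\{-1,1\}^E$ in which $x_e=1$ exactly when $e$ is an edge. For $R\subset E$ we write $x_R$ for the restriction of $x$ to $R$, and $x(R):=\sum_{e\in R}x_e$.

For finite $\kappa$ the estimate we need is due to Riordan and Selby~\cite{RS}. For completeness, we derive it from a special case of the enumeration of graphs by degrees.

\begin{thm}[McKay--Wormald~\cite{MW}]\label{thm:MW}
Fix $K>0$, and let $n$ be large. Let $d_1,\dotsc,d_n$ be integers with even sum such that $|d_i-(n-1)/2|\leq K\sqrt n$, and put $\lambda:=\sum_id_i/(2N)$. Then the number of graphs on $[n]$ with these degrees is
\[\Theta_K(1)\,\bigl(\lambda^\lambda(1-\lambda)^{1-\lambda}\bigr)^N\prod_{i=1}^n\binom{n-1}{d_i}.\]
\end{thm}

Assume that $k/\sqrt n\to\kappa<\infty$, and fix $\beta\geq0$ and $\kappa<a<b$. Put
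\[p(d):=2^{-(n-1)}\binom{n-1}d,\qquad z(d):=\frac{2d-(n-1)}{\sqrt{n-1}}.\]
For large $n$, every graph whose degrees satisfy $z(d_i)\in[a,b]$ belongs to $\cM_{n,k}$. By Theorem~\ref{thm:MW}, each such degree sequence with even sum has probability $\Theta(1)e^{N\psi(2\lambda-1)}\prod_ip(d_i)$. The power series of $\psi$ shows that
\begin{equation}\label{eq:psi}
y^2/2\leq\psi(y)\leq y^2/2+y^4,\qquad|y|\leq1.
\end{equation}
If $\bar z$ is the average of the $z(d_i)$, then $2\lambda-1=\bar z/\sqrt{n-1}$, and therefore
\[N\psi(2\lambda-1)\geq n\bar z^2/4\geq n(\beta\bar z-\beta^2).\]
We sum over $d_1,\dotsc,d_{n-1}$, using a single value of $d_n$ of the right parity each time. This gives
\[\mu(\cM_{n,k})\geq\Omega(n^{-1/2})\Biggl(\sum_{d:\,z(d)\in[a,b]}p(d)e^{\beta z(d)-\beta^2}\Biggr)^{n-1}.\]
By the central limit theorem, the inner sum tends to $e^{-\beta^2/2}(\Phi(\beta-a)-\Phi(\beta-b))$. Letting $a\to\kappa$ and $b\to\infty$, and choosing the best $\beta$, we get $\mu(\cM_{n,k})\geq(c(\kappa)-o(1))^n$.

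For larger $k$, and again in Section~\ref{sec:other}, we use a change of measure. Let $\PP_q$ be the distribution under which the $x_e$ are independent with mean $q$.

\begin{lem}\label{lem:tilt}
Let $n\geq2$ and $0\leq q<1$.
\begin{enumerate}
\item With $\PP_q$-probability at least $2^{-n}$, every star $R$ satisfies $x(R)\geq q(n-1)-\sqrt n$.
\item If $\PP_q(\mathcal A)\geq2^{-n-1}$, then $\mu(\mathcal A)\geq2^{-n-2}\exp\bigl(-N\psi(q)-2n^{3/2}\artanh q\bigr)$.
\end{enumerate}
\end{lem}

\begin{proof}
By the one-sided Chebyshev inequality, each star satisfies the bound in (1) with probability at least $1/2$. These events are increasing, so (1) follows from Harris's inequality~\cite{Harris}.

By Hoeffding's inequality, $x(E)>qN+2n^{3/2}$ has $\PP_q$-probability at most $e^{-2n}\leq2^{-n-2}$. For every other $x$,
\[\log\frac{\PP_q(x)}{\mu(x)}=N\psi(q)+(x(E)-qN)\artanh q\leq N\psi(q)+2n^{3/2}\artanh q.\]
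Summing over these $x$ in $\mathcal A$ gives (2).
\end{proof}

Now assume that $k/\sqrt n\to\infty$. Passing to a subsequence, we may assume that $k/n$ converges. If the limit is $1$, then the bound $\mu(\cM_{n,k})\geq2^{-N}$ suffices, since $\psi(1)=\log2$. Otherwise $q:=(k+\sqrt n)/(n-1)$ stays away from $1$, and Lemma~\ref{lem:tilt} gives
\[\log\mu(\cM_{n,k})\geq-N\psi(q)-O(n+k\sqrt n).\]
The error term is $o(k^2)$, while $N\psi(k/n)\geq k^2/8$. Moreover $\psi(q)\sim\psi(k/n)$, because $q\sim k/n$ and $\psi(y)/y^2$ extends to a positive continuous function on $[0,1]$. This proves the lower bound of Theorem~\ref{thm:main}.

\section{The upper bound of Theorem~\ref{thm:main}}\label{sec:upper}

We write $H$, $I$ and $D(\cdot\|\cdot)$ for entropy, mutual information and relative entropy, and $\mu$ for the uniform measure on any cube. We shall often use the Gibbs variational inequality
\begin{equation}\label{eq:gibbs}
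\E_\nu f\leq D(\nu\|\pi)+\log\E_\pi e^f.
\end{equation}
Here $f$ may take the value $-\infty$, and equality holds when $\nu$ is proportional to $e^f\pi$.

Let $x$ have distribution $\nu$ on a cube $\{-1,1\}^F$, and put $m_e:=\E x_e$. We abbreviate $D(\nu\|\mu)$ to $D(\nu)$. The \emph{total correlation} of $\nu$ is $\TC(\nu):=\sum_eH(x_e)-H(x)\geq0$. As $\psi(m_e)=\log2-H(x_e)$, we have
\begin{equation}\label{eq:split}
D(\nu)=\TC(\nu)+\sum_{e\in F}\psi(m_e).
\end{equation}
For any ordering of $F$, the chain rule gives
\begin{equation}\label{eq:chain}
\TC(\nu)=\sum_{e\in F}I(x_e;x_{<e}),
\end{equation}
where $x_{<e}$ lists the coordinates that precede $e$. When $F\subset E$, we let $F_v$ be the set of edges of $F$ at the vertex $v$, and $\nu_v$ the distribution of $x_{F_v}$. In this notation Shearer's inequality reads
\begin{equation}\label{eq:shearer2}
\sum_vD(\nu_v)\leq2D(\nu).
\end{equation}
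By \eqref{eq:split} it is equivalent to $\sum_v\TC(\nu_v)\leq2\TC(\nu)$. We shall remove the factor $2$ from this last inequality under two assumptions.

\begin{defi}
Let $F\subset E$. A distribution $\nu$ on $\{-1,1\}^F$ is $\theta$-independent if
\[\log\E_\nu\exp\Bigl(\theta\sum_vf_v\Bigr)\leq\theta\sum_v\log\E_\nu e^{f_v}\]
whenever each $f_v$ is a real function of $x_{F_v}$. It is $\eta$-light if
\[H(x_e\mid x_{F_v\setminus\{e\}})\geq\log2-\eta\qquad\text{for all $v$ and all $e\in F_v$.}\]
\end{defi}

An $\eta$-light distribution satisfies
\begin{equation}\label{eq:light}
\psi(m_e)\leq\eta\quad\text{and}\quad I(x_e;x_R)\leq\eta\qquad\text{for $e\in F_v$ and $R\subset F_v\setminus\{e\}$.}
\end{equation}

The first notion is a version, for stars, of the entropic independence of Anari, Jain, Koehler, Pham and Vuong~\cite{AJKPV}. The next lemma obtains both properties at a small cost in entropy. It is in the spirit of Austin's decomposition of measures~\cite{Austin}, and its proof uses the duality between entropy inequalities and Brascamp--Lieb inequalities~\cite{CCE}.

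\begin{lem}\label{lem:regular}
Let $\cF$ be a non-empty family of graphs on $[n]$, let $0<\theta<1/2$ and $\eta>0$, and put $D_0:=(1-2\theta)^{-1}\log(1/\mu(\cF))$. Then there is a set $F\subset E$ with $|E\setminus F|\leq2D_0/\eta$, and a $\theta$-independent and $\eta$-light distribution $\nu$ on the projection of $\cF$ to $F$, such that $D(\nu)\leq D_0$.
\end{lem}

\begin{proof}
Among the distributions on $\cF$, let $\pi$ minimize the continuous function
\[\Psi(\pi):=D(\pi)-\theta\sum_vD(\pi_v).\]
By \eqref{eq:shearer2} and a comparison with the uniform distribution on $\cF$,
\[(1-2\theta)D(\pi)\leq\Psi(\pi)\leq\log(1/\mu(\cF)),\]
so $D(\pi)\leq D_0$. On the support of $\pi$, define $g:=\log(\pi/\mu)-\theta\sum_v\log(\pi_v/\mu_v)$. Every distribution $\pi'$ on this support satisfies
\[\Psi(\pi')=\E_{\pi'}g+D(\pi'\|\pi)-\theta\sum_vD(\pi'_v\|\pi_v).\]
The relative entropies here vanish to second order at $\pi'=\pi$, and $\pi$ is an interior point of the simplex of such distributions. Hence the minimality of $\pi$ forces $g$ to be constant, with value $\Psi(\pi)$. Using minimality once more, we get
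\[\theta\sum_vD(\pi'_v\|\pi_v)\leq D(\pi'\|\pi).\]
Given functions $f_v$, take $\pi'$ proportional to $\exp(\theta\sum_vf_v)\pi$. Then \eqref{eq:gibbs} and its equality case yield
\begin{align*}
\log\E_\pi\exp\Bigl(\theta\sum_vf_v\Bigr)&=\theta\sum_v\E_{\pi'}f_v-D(\pi'\|\pi)\\
&\leq\theta\sum_v\bigl(\E_{\pi'}f_v-D(\pi'_v\|\pi_v)\bigr)\leq\theta\sum_v\log\E_\pi e^{f_v}.
\end{align*}
Thus $\pi$ is $\theta$-independent. For any $F\subset E$, the marginal $\nu$ of $\pi$ on $F$ is also $\theta$-independent, and $D(\nu)\leq D_0$.

Start from $F=E$. As long as some $v$ and $e\in F_v$ violate lightness, delete $e$ from $F$. This decreases $D(\nu_v)$ by more than $\eta$, and it increases no $D(\nu_w)$. The sum $\sum_vD(\nu_v)$ is non-negative and starts at no more than $2D_0$, so there are at most $2D_0/\eta$ deletions.
\end{proof}

\begin{lem}\label{lem:additive}
For all $\theta,\eps\in(0,1)$ there is an $\eta>0$ such that, for every $n$ and every $F\subset E$, each $\theta$-independent and $\eta$-light distribution $\nu$ on $\{-1,1\}^F$ satisfies
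\[\TC(\nu)\geq(1-\eps)\sum_v\TC(\nu_v).\]
\end{lem}

In statistical physics, replacing $\TC(\nu)$ by $\sum_v\TC(\nu_v)$ is known as the Bethe approximation, see \cite{YFW}. Lemma~\ref{lem:additive} justifies one direction of it, and we prove it in Section~\ref{sec:correlations}. The third lemma concerns a single star, and its proof is in Appendix~\ref{app:local}.

\begin{lem}\label{lem:local}
For all $\kappa\in\mathbb R$ and $\eps>0$ there is an $\eta>0$ with the following property. If a distribution $\nu$ on a cube is supported on a set of measure at most $\Phi(-\kappa)$, and $\psi(m_e)\leq\eta$ for all coordinates $e$, then
\[\TC(\nu)+\frac12\sum_e\psi(m_e)\geq(1-\eps)\log\frac1{c(\kappa)}.\]
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:stars}]
Put $L:=\log(1/c(\kappa))$. It is enough to find, for each $\eps\in(0,1/2)$, an $\ell$ for which the hypothesis implies $\log(1/\mu(\cF))\geq(1-\eps)^4Ln$. Let $\theta:=\eps/2$, take $\eta$ small enough for Lemmas~\ref{lem:additive} and \ref{lem:local}, and let $\ell:=\lceil8L/(\eps\eta)\rceil$.

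We may assume that $\log(1/\mu(\cF))\leq Ln$. Take $D_0$, $F$ and $\nu$ from Lemma~\ref{lem:regular}. Then $D_0\leq2Ln$ and $|E\setminus F|\leq4Ln/\eta$. So at most $\eps n$ vertices lie on more than $\ell$ edges of $E\setminus F$. For every other vertex $v$, the hypothesis and \eqref{eq:light} allow us to apply Lemma~\ref{lem:local} to $\nu_v$. By \eqref{eq:split} and Lemma~\ref{lem:additive},
\[D(\nu)\geq(1-\eps)\sum_v\Bigl(\TC(\nu_v)+\frac12\sum_{e\in F_v}\psi(m_e)\Bigr)\geq(1-\eps)^3Ln,\]
where we dropped the non-negative terms of the exceptional vertices. The claim follows, since $\log(1/\mu(\cF))=(1-\eps)D_0\geq(1-\eps)D(\nu)$.
\end{proof}

To apply Theorem~\ref{thm:stars} we need a classical result. A family of sets is \emph{$t$-intersecting} if any two members share at least $t$ elements.

\begin{thm}[Katona~\cite{Katona}]
Let $1\leq t\leq m$, with $m+t$ even. A $t$-intersecting family of subsets of $[m]$ has at most $\sum_{i\geq(m+t)/2}\binom mi$ members.
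\end{thm}

Let $Z_{n-1}$ be a sum of $n-1$ independent uniform signs. Lowering $t$ by one if parity requires it, we see that for $t\geq2$ every $t$-intersecting family of subsets of a star has measure at most
\begin{equation}\label{eq:katona}
\PP(Z_{n-1}\geq t-1).
\end{equation}
The same bound holds on a part of a star, since we can add free coordinates.

Let $\cF$ be $\Deg_k$-intersecting, where $k\to\infty$. Assume first that $k/\sqrt n\to\kappa<\infty$. Fix $\kappa'<\kappa$ and $\eps>0$, and let $\ell$ be given by Theorem~\ref{thm:stars} for $\kappa'$ and $\eps$. After at most $\ell$ edges are removed from a star, the projection of $\cF$ to the rest is $(k-\ell)$-intersecting. Eventually $k-\ell\geq2$, so this projection has measure at most
\[\PP(Z_{n-1}\geq k-\ell-1)=\Phi(-\kappa)+o(1)\leq\Phi(-\kappa').\]
Hence $\mu(\cF)\leq(c(\kappa')+\eps)^n$. Letting $\kappa'\to\kappa$ and $\eps\to0$ gives the required bound.

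If $k/\sqrt n\to\infty$, then \eqref{eq:shearer}, \eqref{eq:katona} and Chernoff's bound give
\[\log\mu(\cF)\leq-N\psi\Bigl(\frac{k-1}{n-1}\Bigr)=-(1+o(1))N\psi\Bigl(\frac kn\Bigr).\]
This finishes the proof of Theorem~\ref{thm:main}, subject to Lemmas~\ref{lem:additive} and \ref{lem:local}.

\section{Adding up the correlations of the stars}\label{sec:correlations}

We prove Lemma~\ref{lem:additive} by revealing the edges one at a time, as in \eqref{eq:chain}. When an edge is revealed, the edges already seen at each of its two ends carry some information about it. We want these two amounts to add up. The first lemma bounds the possible loss by the covariance of the two predictions.

\begin{lem}\label{lem:bit}
Let $\xi$ be a random sign with mean $m\in(-1,1)$, and let $A$ and $B$ be random variables with finitely many values. Put $a:=\E(\xi\mid A)-m$ and $b:=\E(\xi\mid B)-m$. Then
\[I(\xi;A)+I(\xi;B)-I(\xi;A,B)\leq\frac{\E(ab)}{1-m^2}\qquad\text{and}\qquad\E a^2\leq2I(\xi;A).\]
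\end{lem}

\begin{proof}
Let $p$ be the distribution of $\xi$, and let $p_A$, $p_B$, $p_{AB}$ be its conditional distributions. We use \eqref{eq:gibbs} with $\nu=p_{AB}$, $\pi=p$ and $f=\log(p_A/p)+\log(p_B/p)$. Since
\[\E_pe^f=\sum_{s=\pm1}\frac{p_A(s)p_B(s)}{p(s)}=1+\frac{ab}{1-m^2},\]
we get $\E_{p_{AB}}f\leq D(p_{AB}\|p)+ab/(1-m^2)$. Averaging over $(A,B)$ gives the first claim. The second is Pinsker's inequality $a^2\leq2D(p_A\|p)$, averaged over $A$.
\end{proof}

A single covariance may be as large as the information itself. We show next that their sum is small if the predictions are based on disjoint sets of edges.

\begin{lem}\label{lem:bipartite}
For all $\theta,\gamma\in(0,1)$ there is an $\eta>0$ with the following property. Let $x$ have a $\theta$-independent and $\eta$-light distribution $\nu$ on $\{-1,1\}^F$, where $F\subset E$. Let $U$ and $W$ be disjoint vertex sets. For $v\in U\cup W$, let $R_v\subset F_v$ be a set of edges whose other ends lie outside $U\cup W$, and put $A_v:=x_{R_v}$. Then
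\[\sum_{\substack{u\in U,\ w\in W\\uw\in F}}\bigl(I(x_{uw};A_u)+I(x_{uw};A_w)-I(x_{uw};A_u,A_w)\bigr)\leq\gamma\TC(\nu).\]
\end{lem}

\begin{proof}
We set
\[\lambda:=\frac2\gamma,\qquad K:=\frac\lambda\theta e^{8\lambda/\theta},\qquad\eta:=\min\Bigl(\frac14,\frac\gamma{16K}\Bigr).\]
By \eqref{eq:psi} and \eqref{eq:light} we have $m_e^2\leq1/2$ for all $e\in F$. For $u\in U$ and $w\in W$ with $uw\in F$, put
\[a_{uw}:=\frac{\E(x_{uw}\mid A_u)-m_{uw}}{1-m_{uw}^2},\qquad b_{uw}:=\E(x_{uw}\mid A_w)-m_{uw}.\]
Sums involving $uw$ below run over these pairs. By Lemma~\ref{lem:bit}, it suffices to show that $\sum_{u,w}\E(a_{uw}b_{uw})\leq\gamma\TC(\nu)$. We have $|a_{uw}|\leq4$, $|b_{uw}|\leq2$ and $\E b_{uw}=0$. Lemma~\ref{lem:bit} and \eqref{eq:light} also give
\[\E a_{uw}^2\leq8I(x_{uw};A_u),\qquad\E b_{uw}^2\leq2\eta.\]

Fix $u\in U$ and real numbers $\alpha_w\in[-4,4]$. The function $f_w:=\lambda\alpha_wb_{uw}/\theta$ depends only on $x_{F_w}$. From $e^y\leq1+y+y^2e^{|y|}/2$ we get
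\[\log\E e^{f_w}\leq(\lambda\alpha_w/\theta)^2e^{8\lambda/\theta}\eta.\]
Therefore $\theta$-independence, with $f_v:=0$ at all other vertices, yields
\begin{equation}\label{eq:subgaussian}
\log\E\exp\Bigl(\lambda\sum_w\alpha_wb_{uw}\Bigr)\leq\lambda K\eta\sum_w\alpha_w^2.
\end{equation}
The $b_{uw}$ are functions of $B:=(A_w)_{w\in W}$. Condition on a value of $A_u$, which fixes the numbers $\alpha_w:=a_{uw}$. Apply \eqref{eq:gibbs} to the conditional and the unconditional distribution of $B$, with the function $\lambda\sum_w\alpha_wb_{uw}$. Using \eqref{eq:subgaussian}, dividing by $\lambda$ and averaging over $A_u$, we obtain
\begin{equation}\label{eq:row}
\sum_w\E(a_{uw}b_{uw})\leq\frac1\lambda I(A_u;B)+8K\eta\sum_wI(x_{uw};A_u).
\end{equation}

It remains to sum over $u$. The sets $R_v$ are pairwise disjoint, and they contain no edge between $U$ and $W$. Order $F$ by listing first the sets $R_w$ with $w\in W$, then the sets $R_u$ with $u\in U$ one after another, and then all other edges. In \eqref{eq:chain}, the edges of $R_u$ contribute
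\[\sum_{e\in R_u}H(x_e)-H\bigl(A_u\mid B,(A_{u'})_{u'\text{ before }u}\bigr)\geq H(A_u)-H(A_u\mid B)=I(A_u;B),\]
and an edge $uw$ between $U$ and $W$ contributes at least $I(x_{uw};A_u)$. Hence both $\sum_uI(A_u;B)$ and $\sum_{u,w}I(x_{uw};A_u)$ are at most $\TC(\nu)$. As $1/\lambda+8K\eta\leq\gamma$, the lemma follows from \eqref{eq:row}.
\end{proof}

To use Lemma~\ref{lem:bipartite} we must disregard a small fraction of each star. This loses the correlation that shows up only when nearly the whole star is known. We recover that part by revealing the last few edges vertex by vertex. Averaging the chain rule over a random order is a device familiar from Radhakrishnan's proof of Br\'egman's theorem~\cite{Radhakrishnan}.

\begin{proof}[Proof of Lemma~\ref{lem:additive}]
Let $\delta:=\eps/3$ and $J:=\lceil1/\delta\rceil$. Put $\zeta_j:=(\delta/2)^j$ and $r:=\lceil2/\zeta_J\rceil$. Take $\eta$ from Lemma~\ref{lem:bipartite} with $\gamma:=\delta/r^2$. It depends only on $\theta$ and $\eps$.

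For $t\in[0,1]$, let $S_t$ be a random subset of $F$ that contains each edge independently with probability $t$. Define
\[T(t):=\sum_v\sum_{e\in F_v}\E\,I\bigl(x_e;x_{S_t\cap F_v\setminus\{e\}}\bigr)\geq0.\]
In this proof, $\E$ averages over the auxiliary random choices, and each mutual information is computed with these choices fixed. Applying \eqref{eq:chain} to each $\nu_v$ in a uniformly random order, we find that
\[\Sigma:=\sum_v\TC(\nu_v)=\int_0^1T(t)\,dt.\]
The intervals $(1-2\zeta_j,1-\delta\zeta_j)$ with $1\leq j\leq J$ are disjoint. So for one of the values $\zeta=\zeta_j$ we have
\begin{equation}\label{eq:window}
\int_{1-2\zeta}^{1-\delta\zeta}T(t)\,dt\leq\delta\Sigma.
\end{equation}

Give each edge $e\in F$ a label $\tau_e$ and each vertex $v$ a label $\sigma_v$, all independent and uniform in $[0,1]$. Call $e$ \emph{early} if $\tau_e\leq1-\zeta$, and \emph{late} otherwise. List the early edges first, in increasing order of $\tau_e$. Then list the late edges $vw$ in the lexicographic order of the pairs $(\min(\sigma_v,\sigma_w),\max(\sigma_v,\sigma_w))$. Averaging \eqref{eq:chain} over this order, we get
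\[\TC(\nu)=C_{\mathrm{early}}+C_{\mathrm{late}},\]
where the two terms are the expected contributions of the two kinds of edges.

We begin with the late edges. Condition on $e=vw$ being late and on $\sigma_v<\sigma_w=s$. Another edge $vz\in F_v$ precedes $e$ exactly when it is early or $\sigma_z<s$. These events are independent, each with probability $1-\zeta+\zeta s$. We keep only the information that these edges carry about $x_e$. Given $\sigma_w=s$, the event that $e$ is late and $\sigma_v<s$ has probability $\zeta s$. Summing over $v$ and $e\in F_v$, we obtain
\begin{equation}\label{eq:late}
C_{\mathrm{late}}\geq\int_0^1\zeta s\,T(1-\zeta+\zeta s)\,ds\geq(1-\delta)\int_{1-\delta\zeta}^1T(t)\,dt.
\end{equation}

For the early edges we have
\[C_{\mathrm{early}}=\int_0^{1-\zeta}\sum_{e\in F}\E\,I\bigl(x_e;x_{S_t\setminus\{e\}}\bigr)\,dt.\]
Fix $t$, and colour the vertices independently and uniformly with $r$ colours. For each unordered pair of colours, with classes $U$ and $W$, apply Lemma~\ref{lem:bipartite}. We take $R_v$ to be the set of edges of $S_t$ that join $v$ to a vertex outside $U\cup W$. For an edge $e=uw$ between the two classes,
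\[I\bigl(x_e;x_{S_t\setminus\{e\}}\bigr)\geq I(x_e;A_u,A_w).\]
The ends of a given edge $e=uw$ get different colours with probability $1-1/r$. Given two such colours, $R_u$ contains each edge of $F_u\setminus\{e\}$ independently with probability $\rho t$, where $\rho:=1-2/r$. The same holds at $w$. Summing over the pairs of colours and taking expectations, we get
\[\sum_{e\in F}\E\,I\bigl(x_e;x_{S_t\setminus\{e\}}\bigr)\geq(1-1/r)T(\rho t)-r^2\gamma\TC(\nu)\geq\rho T(\rho t)-\delta\TC(\nu).\]
Since $2/r\leq\zeta$, we have $\rho(1-\zeta)\geq1-2\zeta$. Integration over $t$ gives
\begin{equation}\label{eq:early}
C_{\mathrm{early}}\geq\int_0^{1-2\zeta}T(t)\,dt-\delta\TC(\nu).
\end{equation}

Together, \eqref{eq:window}, \eqref{eq:late} and \eqref{eq:early} show that $(1+\delta)\TC(\nu)\geq(1-\delta)^2\Sigma$. Hence $\TC(\nu)\geq(1-3\delta)\Sigma=(1-\eps)\Sigma$.
\end{proof}

\section{Connectivity and Hamiltonian cycles}\label{sec:other}

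Both constructions in this section rest on one observation. For two graphs $x$ and $y$, the number $(x_e+y_e)/2$ equals $1$ if $e$ is a common edge, and it is at most $0$ otherwise.

For a vertex set $S$, let $\partial S$ be the set of edges of $K_n$ with exactly one end in $S$. \emph{Switching} at $S$ changes the sign of $x_e$ for every $e\in\partial S$. It partitions the graphs on $[n]$ into classes of size $2^{n-1}$. Theorem~\ref{thm:berger} is proved in \cite{Berger} by noting that a $\Conn_1$-intersecting family meets each class at most once. We start from a family that meets every class.

\begin{proof}[Proof of Theorem~\ref{thm:conn}]
The upper bound follows from Theorem~\ref{thm:berger}. Let $\mathcal C$ be the family of graphs with $x(\partial S)\geq k|S|$ whenever $|S|\leq n/2$. In the intersection of two members, at least $k|S|$ edges leave every such $S$. If fewer than $k$ vertices separated the intersection, then at most $(k-1)|S|$ edges would leave the smallest remaining component $S$. Hence $\mathcal C$ is $\Conn_k$-intersecting.

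Let $\mathcal G$ be the family of graphs with $x(\partial S)\geq0$ for all $S$. A graph with the most edges in its switching class lies in $\mathcal G$, so $\mu(\mathcal G)\geq2^{-(n-1)}$. Let $n$ be large, and put $q:=(8k+128\log n)/n$. Take a uniformly random graph, and add each missing edge independently with probability $q$. The result has distribution $\PP_q$.

Suppose that the original graph $x$ lies in $\mathcal G$, and let $1\leq|S|=s\leq n/2$. Then $|\partial S|\geq sn/2$. If at most a quarter of $\partial S$ is missing from $x$, then already $x(\partial S)\geq sn/4\geq ks$. Otherwise the number of edges added to $\partial S$ is binomial with mean at least $qsn/8$. By Chernoff's bound it is at least $qsn/16\geq ks/2$, except with probability at most $e^{-qsn/64}\leq n^{-2s}$. Each added edge increases $x(\partial S)$ by $2$. Since $\sum_{s\geq1}\binom nsn^{-2s}\leq1/2$, we conclude that
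\[\PP_q(\mathcal C)\geq\mu(\mathcal G)/2\geq2^{-n}.\]
As $q=o(n^{-1/2})$, Lemma~\ref{lem:tilt} gives $\mu(\mathcal C)\geq2^{-n-o(n)}$.
\end{proof}

For Hamiltonian cycles, we arrange that every intersection is an expander. A graph on $n\geq3$ vertices is a \emph{$C$-expander} if every vertex set $S$ with $|S|<n/(2C)$ has at least $C|S|$ neighbours outside $S$, and there is an edge between any two disjoint sets of at least $n/(2C)$ vertices.

\begin{thm}[Dragani\'c--Montgomery--Munh\'a Correia--Pokrovskiy--Sudakov~\cite{DMMPS}]\label{thm:expander}
For every sufficiently large $C$, every $C$-expander is Hamiltonian.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:ham}]
A $\Ham_k$-intersecting family is $\Deg_{2k}$-intersecting. By \eqref{eq:shearer}, \eqref{eq:katona} and Hoeffding's inequality, its measure is at most
\[\PP(Z_{n-1}\geq k)^{n/2}\leq\min\bigl(2^{-n/2},e^{-k^2/4}\bigr).\]

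For the lower bound, fix $C\geq2$ as in Theorem~\ref{thm:expander}, and put $\lambda:=10\sqrt n+2k$ and $q:=8C\lambda/n$. If $q>1/2$, then $n^2=O(n+k^2)$. In this case the family $\{K_n\}$ suffices, because $K_n$ has $\lfloor(n-1)/2\rfloor$ edge-disjoint Hamiltonian cycles. So assume that $q\leq1/2$.

To a graph $x$ we assign the symmetric matrix $X$ with off-diagonal entries $x_{uv}$ and diagonal entries $q$. Let $\mathbf J$ be the all-ones matrix. Let $\mathcal E$ be the family of graphs for which $\|X-q\mathbf J\|\leq10\sqrt n$ in the operator norm, and every row sum of $X$ is at least $qn-\sqrt n$.

For a unit vector $u$, Hoeffding's inequality gives
\[\PP_q\bigl(|u^{\mathsf T}(X-q\mathbf J)u|>5\sqrt n\bigr)\leq2e^{-25n/4}.\]
The unit sphere has a $1/4$-net of at most $9^n$ points, and the norm of a symmetric matrix is at most twice the largest absolute value of its quadratic form on this net. So the norm condition fails with probability at most $2\cdot9^ne^{-25n/4}\leq2^{-n-1}$. By Lemma~\ref{lem:tilt}, we get first $\PP_q(\mathcal E)\geq2^{-n-1}$, and then
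\[\log(1/\mu(\mathcal E))=O(n+q^2n^2+qn^{3/2})=O(n+k^2).\]

Now let $x,y\in\mathcal E$, with matrices $X$ and $Y$. Suppose that fewer than $k$ edge-disjoint Hamiltonian cycles have been removed from their intersection, leaving a graph $\Gamma$. It is enough to show that $\Gamma$ is a $C$-expander. Let $A$ be the adjacency matrix of the removed edges, and put $M:=(X+Y)/2-A$. Then $\|M-q\mathbf J\|\leq\lambda$, and the row sums of $M$ are at least $qn-\lambda$. An off-diagonal entry of $M$ is positive only on an edge of $\Gamma$. The sum $M(S,T)$ of the entries in $S\times T$ satisfies
\[\bigl|M(S,T)-q|S||T|\bigr|\leq\lambda\sqrt{|S||T|}.\]

If $S$ and $T$ are disjoint and have at least $n/(2C)$ vertices each, then $q\sqrt{|S||T|}\geq4\lambda$. Hence $M(S,T)>0$, and $\Gamma$ has an edge between them. Next, suppose that a set $S$ with $0<|S|<n/(2C)$ has fewer than $C|S|$ outside neighbours. Let $T$ consist of $S$ and its neighbours, so that $|T|\leq3C|S|/2\leq3n/4$. Then
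\[(qn-\lambda)|S|\leq M(S,[n])\leq M(S,T)\leq\tfrac34qn|S|+\lambda\sqrt{3C/2}\,|S|.\]
This says that $2C\leq1+\sqrt{3C/2}$, which is false for $C\geq2$. Thus $\Gamma$ is a $C$-expander.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

In $\cM_{n,k}$ no edge matters much to either of its ends. In the optimal family for $k=1$, a single edge decides the condition at both of its ends. The assumption $k\to\infty$ is what allows us to discard all edges of the second kind.

\subsection{Fixed values of $k$}

Our proof gives only a very slow rate of convergence in Corollary~\ref{corr:fixed}. For $k\geq2$, however, one common edge no longer satisfies the condition at a vertex, and we know of no construction that is exponentially larger than $\cM_{n,k}$.

\begin{conj}
We have $c_k=c(0)$ for every $k\geq2$.
\end{conj}

By monotonicity it would suffice to treat $k=2$.

\subsection{Multigraphs}

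Shearer's bound \eqref{eq:shearer} holds for subgraphs of any loopless multigraph, but Theorem~\ref{thm:stars} does not. Split the vertices into pairs, and join each pair by $m$ parallel edges. The subgraphs that keep at least $(m+k)/2$ edges in every pair form a $\Deg_k$-intersecting family. Its measure tends to $2^{-n/2}$ as $m\to\infty$ with $n$ and $k$ fixed. The absence of parallel edges is essential in \eqref{eq:subgaussian}, where the predictions for different edges at $u$ have to come from different stars.

\appendix

\section{Proof of Lemma~\ref{lem:local}}\label{app:local}

Suppose that the lemma fails for some $\kappa$ and $\eps$. Then there is a sequence of counterexamples $\nu$ with $\max_e|m_e|\to0$. All limits below are taken along this sequence. Since $\TC(\nu)\geq0$, the sums $\sum_e\psi(m_e)$ are bounded. By \eqref{eq:psi}, we may pass to a subsequence on which, for some $\beta\geq0$,
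\[\sum_em_e^2\to4\beta^2\qquad\text{and}\qquad\sum_e\psi(m_e)\to2\beta^2.\]

Let $\mathcal J$ be the support of $\nu$, and put $Y:=\frac12\sum_em_ex_e$. Then $\E_\nu Y\to2\beta^2$. We apply \eqref{eq:gibbs} with $\pi=\mu$ and with the function that equals $Y$ on $\mathcal J$ and $-\infty$ elsewhere. Together with \eqref{eq:split}, this gives
\begin{equation}\label{eq:local}
\TC(\nu)=D(\nu)-\sum_e\psi(m_e)\geq-\log\E_\mu\bigl(1_{\mathcal J}e^Y\bigr)-o(1).
\end{equation}
As $\mu(\mathcal J)\leq\Phi(-\kappa)$, we have
\[\E_\mu\bigl(1_{\mathcal J}e^Y\bigr)\leq\E_\mu\max\bigl(e^Y-e^{\beta\kappa},0\bigr)+e^{\beta\kappa}\Phi(-\kappa).\]
Under $\mu$, the variable $Y$ is a sum of independent signs with coefficients tending uniformly to $0$, and its variance tends to $\beta^2$. So it converges in distribution to $\beta Z$, where $Z$ is standard normal. The variables $e^Y$ are uniformly integrable, because $\E_\mu e^{2Y}\leq\exp(\sum_em_e^2/2)$ is bounded. Hence the right side of the last display tends to
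\[\E\max\bigl(e^{\beta Z}-e^{\beta\kappa},0\bigr)+e^{\beta\kappa}\Phi(-\kappa)=\E\bigl(1_{Z>\kappa}e^{\beta Z}\bigr)=e^{\beta^2/2}\Phi(\beta-\kappa).\]
Substituting this into \eqref{eq:local}, we obtain
\[\TC(\nu)+\frac12\sum_e\psi(m_e)\geq\frac{\beta^2}2-\log\Phi(\beta-\kappa)-o(1)\geq\log\frac1{c(\kappa)}-o(1).\]
Since $\log(1/c(\kappa))>0$, this contradicts the choice of the sequence. \qed

\end{document}
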